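\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\zp{\mathbb{Z}_{(p)}}
\def\lk{\operatorname{lk}}
\def\cs{\mathbin{\#}}

\begin{document}

\title{Injectivity of Bing doubling in rational concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that iterated Bing doubling is injective on the rational
  concordance classes of knots and links with reversible components.
  More generally, the rational concordance class of an arbitrary link
  is determined by that of any one of its iterated Bing doubles,
  together with the classes of the knots $K\cs -K^r$ as $K$ runs over
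  the components.  The results hold smoothly and topologically, and
  also over $\zp$ for each odd prime~$p$.  It follows that the
  rational concordance classes of links with reversible components
  embed in every term of the solvable filtration.  The proof combines
  covering links with a homology cobordism built from the product of a
  handlebody and a circle.  This cobordism replaces band sum
  arguments, which apply to slice disks but not to concordances.
\end{abstract}

\maketitle

\section{Introduction}

A component of a link in $S^3$ is \emph{Bing doubled} by replacing it,
using the zero framing, with two unknotted circles which clasp each
other twice and together run once around its tubular neighborhood.
The pattern consists of two of the Borromean rings, viewed in the
exterior of the third.  Doubling every component of a link $L$ gives
the link $BD(L)$, and doing so $n$ times gives the \emph{iterated Bing
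double} $BD_n(L)$.

Concordant links have concordant Bing doubles, so $BD_n$ is a function
on concordance classes, and one would like to know whether it is
injective.  The best known special case is the conjecture that a knot
with a slice Bing double is slice.  The question belongs to the
injectivity problem for satellite operators.  Cochran, Davis and
Ray~\cite{CDR}, building on~\cite{CFHH}, proved that a knot pattern of
winding number $w\ne0$ acts injectively on $\Z[\frac1w]$--concordance
classes.  Their method does not apply when the winding number is zero.
This excludes Bing and Whitehead doubling, as well as the operators
through which Cochran, Harvey and Leidy~\cite{CHL2} proposed that
concordance is self-similar.

Most previous work on Bing doubles concerns sliceness and shows that
particular invariants of the companion vanish.  After results of
Harvey~\cite{Ha}, Teichner (unpublished) and Cimasoni~\cite{Ci},
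Cha~\cite{Cha} showed that the concordance class of $BD_n(K)$
determines the signature function of the knot~$K$.  Cha, Livingston
and Ruberman~\cite{CLR} used branched covers to prove that $K$ is
algebraically slice when $BD(K)$ is slice.  Cha and Kim~\cite{CK}
developed this method into the covering link calculus and extended the
conclusion to all~$n$.  They also showed that, for $n\ge2$, the
rational sliceness of $BD_n(K)$ is independent of~$n$.  Higher order
signatures were treated in~\cite{CHL1}.  On the geometric side, it is
known that $K\cs K^r$ is rationally slice whenever some $BD_n(K)$ is
slice, where $K^r$ is the reverse of~$K$ \cite{CLR,CK,LVC,VC}.
Ruberman and Strle~\cite{RS} related the slicing problem for $BD(K)$
to the parallel links studied by Kawauchi~\cite{Ka}.

We study the injectivity problem itself, and we allow the companion to
be any link.  For a subring $R$ of $\Q$, write $L\sim_R L'$ if $L$ and
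$L'$ are concordant in an $R$--homology $S^3\times[0,1]$.  The case
$R=\Q$ is \emph{rational concordance}.  We write $-K$ for the
concordance inverse of~$K$.  All of our statements hold in both the
smooth and the topological locally flat category.

\begin{theorem}\label{thm:main}
  Let $R=\Q$, or let $R=\zp$ for an odd prime~$p$.  Let
  $L=L_1\cup\dots\cup L_m$ and $L'=L'_1\cup\dots\cup L'_m$ be links,
  and let $n\ge1$.  Then $L\sim_R L'$ if and only if both of the
  following hold:
  \begin{enumerate}
  \item $BD_n(L)\sim_R BD_n(L')$;
  \item $L_i\cs -L_i^r\sim_R L'_i\cs -(L'_i)^r$ for each~$i$.
  \end{enumerate}
\end{theorem}

Condition (2) is automatic if every component is isotopic, or merely
$R$--concordant, to its reverse.  This gives the injectivity theorem
of the title.

\begin{corollary}\label{cor:injective}
  Let $n\ge1$.  Two knots or links with reversible components are
  rationally concordant if and only if their $n$th iterated Bing
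  doubles are rationally concordant.
\end{corollary}

Thus every invariant of rational concordance of such a link can be
recovered from any one of its iterated Bing doubles.  There is no
hypothesis on linking numbers, Milnor invariants or Alexander modules,
and none on the concordance.  I do not know of an earlier injectivity
theorem of this kind in the literature for an operator of winding
number zero.

Theorem~\ref{thm:main} is deduced from the following result, which
applies to all links.  It says that whatever Bing doubling forgets is
local knotting of a very restricted type.  We denote by $M(K)$ the
zero surgery on~$K$, and by $L\cs(A_1,\dots,A_m)$ the result of tying
the local knot $A_i$ in $L_i$ for each~$i$.

\begin{theorem}\label{thm:structure}
  Let $p$ be a prime, and suppose that $BD_n(L)\sim_{\zp}BD_n(L')$ for
  some $n\ge1$.  Put $D_i=L_i\cs -L'_i$.  Then:
  \begin{enumerate}
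  \item $L\sim_{\zp}L'\cs(D_1,\dots,D_m)$;
  \item each $D_i\cs D_i^r$ is $\zp$--slice;
  \item if $p$ is odd, there is a $\zp$--homology cobordism between
    $M(D_i)$ and $M(D_i\cs D_i)$ in which the meridian of $D_i$ is
    homologous to twice the meridian of $D_i\cs D_i$.
  \end{enumerate}
\end{theorem}

In particular, Bing doubling is injective on the $\zp$--concordance
classes of links with unknotted components for every prime,
including~$2$.  For links which are themselves Bing doubles, this
extends the theorem of Cha and Kim \cite[Theorem~1.1]{CK} from
sliceness to concordance.  It also covers the case $n=1$, which their
theorem omits.

\begin{corollary}\label{cor:levels}
  For any links $L$, $L'$, any prime $p$ and any $n\ge1$, we have
  $BD_{n+1}(L)\sim_{\zp}BD_{n+1}(L')$ if and only if
  $BD_n(L)\sim_{\zp}BD_n(L')$.
\end{corollary}

Bing doubling moves links down the Cochran--Orr--Teichner
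filtration~\cite{Ot}.  We therefore obtain a rational version, for
links, of the self-similarity proposed in~\cite{CHL2}.

\begin{corollary}\label{cor:filtration}
  For each integer $h\ge0$, the operator $BD_{h+1}$ embeds the set of
  rational concordance classes of links with reversible components
  into the set of rational concordance classes of $(h)$--solvable
  links with unknotted components.
\end{corollary}

Two difficulties arise in passing from slice disks to concordances.
First, a lifted concordance may match the lifts of different
components with different cyclic shifts, so a chosen covering link of
$BD(L)$ need not be joined to the corresponding covering link
of~$BD(L')$.  We show that a nonzero shift forces part of the link to
split off, and that the shift then does no harm.  Second, the covering
knot of~\cite{CLR} detects only $D_i\cs D_i^r$, which leaves an
ambiguity of order two even for reversible knots.  In \cite{CLR}
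and~\cite{CK}, further information comes from band sums of slice
disks.  Joining two annuli of a concordance by a band at each end,
however, produces a surface of genus one.  Instead we use the fact
that the exterior of a concordance between parallel links contains the
product of a surface and a circle in its boundary.  Attaching the
product of a suitable handlebody and a circle there gives the
cobordism of Theorem~\ref{thm:structure}(3).

These results do not settle the integral conjecture, since the
concordances we construct lie in $\zp$--homology cobordisms.  Nor have
I been able to remove condition~(2) from Theorem~\ref{thm:main}.  That
condition is a real restriction, because some knots are not rationally
concordant to their reverses~\cite{Ki}.

Section~\ref{sec:covering} collects the facts we need about
concordances and their covers.  Section~\ref{sec:bing} analyzes
covering links of a Bing double, and Section~\ref{sec:cobordism}
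constructs the homology cobordism.  The results stated above are
proved in Section~\ref{sec:proofs}.

\section{Concordances and covering links}\label{sec:covering}

Links are ordered and oriented and lie in~$S^3$, and manifolds are
compact and oriented.  The exterior of $L$ is denoted by $E(L)$, and
the sublink indexed by a set $I$ by~$L_I$.  A longitude always means a
zero-framed longitude of a single component.  Throughout, $R$ is a
subring of~$\Q$.

\begin{definition}
  An \emph{$R$--concordance} between $L$ and $L'$ consists of a
  4--manifold $Z$ with $\partial Z=S^3\sqcup -S^3$, such that the
  inclusion of each end is an $R$--homology equivalence, and of
  disjoint properly embedded annuli in $Z$ joining each $L_i$ to
  $L'_i$ compatibly with the orientations.  A link is
  \emph{$R$--slice} if it is $R$--concordant to an unlink.
\end{definition}

A rational concordance is a $\zp$--concordance for all but finitely
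many primes~$p$.

The annuli have tubular neighborhoods; for the topological case see
\cite[Section~9.3]{FQ}.  Let $C$ be their exterior.  By
Mayer--Vietoris, the inclusions of $E(L)$ and $E(L')$ into $C$ are
$R$--homology equivalences.  If a framing of one annulus is the zero
framing at one end, then it is the zero framing at the other.  Indeed,
the two push-offs are homologous in the complement of that annulus,
where its meridian has infinite order.  Consequently
\begin{equation}\label{eq:boundary}
  \partial C\cong E(L)\cup_\partial -E(L'),
\end{equation}
where meridians are glued to meridians and longitudes to longitudes.

The next lemma is standard.  For its last part, compare
\cite[Proposition~1.5]{CFHH}.

\begin{lemma}\label{lem:basic}
  \leavevmode
  \begin{enumerate}
  \item The relation $\sim_R$ is preserved by passing to sublinks,
    reversing a component, applying a fixed satellite operation to a
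    component, and forming split unions.
  \item Tying local knots in a given component defines an action of
    the group of $R$--concordance classes of knots on the
    $R$--concordance classes of links.
  \item If $M(K)$ and $M(K')$ are $R$--homology cobordant and $K'$ is
    $R$--slice, then $K$ is $R$--slice.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The first two operations are clear.  For a satellite, insert the
  product of the pattern with $[0,1]$ in the zero-framed neighborhood
  of the annulus.  For a split union, remove from each of the two
  ambient cobordisms a neighborhood of an arc which joins its ends and
  misses the annuli, and glue along the resulting copies of
  $S^2\times[0,1]$.

  (2) The link obtained by tying $A$ in $L_i$ is a satellite of $L$
  when $A$ is fixed, and a satellite of $A$ when $L$ is fixed.  Now
  apply~(1).

  (3) Cap off the cobordism with the exterior of a slice disk for $K'$
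  in an $R$--homology ball.  The result has boundary $M(K)$, and the
  inclusion of a meridian of $K$ into it is an $R$--homology
  equivalence.  Attach a 2--handle along this meridian so as to undo
  the surgery.  We obtain an $R$--homology ball bounded by $S^3$, in
  which the cocore of the handle is a slice disk for~$K$.
\end{proof}

Say that an index set $I$ \emph{splits off} from $L$ if $L$ is
$R$--concordant to a link whose components indexed by $I$ lie in a
ball missing the other components.  The following observation is
similar to \cite[Lemma~2.1]{RS}.

\begin{lemma}\label{lem:split}
  Let $I_0,\dots,I_k$ be a partition of the index set of~$L$.  If each
  of $I_1,\dots,I_k$ splits off from $L$, then $L$ is $R$--concordant
  to the split union $L_{I_0}\sqcup\dots\sqcup L_{I_k}$, with the
  components keeping their indices.
\end{lemma}

\begin{proof}
  Let $I$ be the complement of $I_k$, and suppose $L\sim_R T\sqcup T'$
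  with $T'$ indexed by~$I_k$.  Passing to sublinks gives $T\sim_R L_I$
  and $T'\sim_R L_{I_k}$, so $L\sim_R L_I\sqcup L_{I_k}$.  Each of
  $I_1,\dots,I_{k-1}$ splits off from $L_I$, again by passing to
  sublinks.  The lemma follows by induction.
\end{proof}

We will use the covering link principle of \cite{CG,CLR,CK} in the
following equivariant form.

\begin{lemma}\label{lem:cover}
  Let $q$ be a power of a prime~$p$.  Suppose that $a\cup T$ and
  $a'\cup T'$ are $\zp$--concordant, that $a$ and $a'$ are unknots,
  and that each component of $T$ has linking number zero with~$a$.
  Then the preimages of $T$ and $T'$ in the $q$--fold cyclic covers of
  $S^3$ branched along $a$ and $a'$ are joined, in some order, by a
  $\zp$--concordance over which the deck transformations extend.
\end{lemma}

\begin{proof}
  Let $C_a$ be the exterior of the annulus joining $a$ to~$a'$.  Then
  $H_1(C_a;\Z_q)\cong\Z_q$ is generated by the meridian, and this
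  defines a cyclic cover of $C_a$ extending the given covers of the
  ends.  The group ring $\Z_p[\Z_q]=\Z_p[t]/(t-1)^q$ has a filtration
  whose quotients are the trivial module~$\Z_p$.  Since
  $H_*(C_a,E(a);\Z_p)=0$, the covering pair also has vanishing
  $\Z_p$--homology, and the same is true for the other end.  Hence the
  associated branched cover is a $\zp$--homology cobordism.  Its ends
  are 3--spheres because $a$ and $a'$ are unknotted.  By the linking
  number hypothesis, each remaining annulus lifts to $q$ disjoint
  annuli, which the deck group permutes cyclically.
\end{proof}

\section{Covering links of a Bing double}\label{sec:bing}

We begin with our conventions for infection.  Given an oriented unknot
$\gamma$ and a knot $K$, replace a tubular neighborhood of $\gamma$ by
$E(K)$, matching the meridian and longitude of $K$ with the longitude
and meridian of~$\gamma$.  The result is $S^3$, and $E(\gamma)$
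becomes a tubular neighborhood of~$K$.  If $K$ is the first component
of a link $L$, we regard the other components as lying in $E(K)$ and
speak of \emph{infection by $L$ along~$\gamma$}.  Under infection, a
positive meridian of $\gamma$ turns into a longitude of~$K$.  If
$\gamma$ is a meridian of a knot $b$, the infection ties $K$ in $b$
when $\lk(\gamma,b)=1$, and ties $K^r$ in $b$ when
$\lk(\gamma,b)=-1$.

In this section $L=K\cup L_2\cup\dots\cup L_m$, and $L\cs A$ denotes
the result of tying $A$ in the first component.  Let
$a\cup b\cup\alpha$ be the Borromean rings with fixed orientations.
Infection by $L$ along $\alpha$ produces the link
\[
  B(L)=a\cup b\cup L_2\cup\dots\cup L_m
\]
in which only the first component of $L$ has been Bing doubled.  The
components $a$ and $b$ of $B(L)$ are unknots.

Let $q\ge3$.  By the symmetry of the Borromean rings, $b\cup\alpha$
lies in the solid torus $E(a)$ as the Bing pattern, a closed chain of
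two rings.  Its preimage in the $q$--fold cyclic cover of $S^3$
branched along $a$ is therefore a closed chain of $2q$ rings
\[
  b_0,\ \alpha_0,\ b_1,\ \alpha_1,\ \dots,\ b_{q-1},\ \alpha_{q-1}.
\]
The indices lie in $\Z_q$, and a generator of the deck group raises
them by one.  Each ring forms a Hopf link with each of its two
neighbors.  Since $\lk(\alpha,b)=0$, the two clasps of $\alpha_j$ have
opposite signs.  We choose the direction of the numbering, once and
for all, so that
\[
  \lk(\alpha_j,b_j)=1,\qquad \lk(\alpha_j,b_{j+1})=-1.
\]
If one or more rings are deleted, what remains is a split union of
open chains, that is, of unknots and connected sums of Hopf links.

The curve $\alpha$ bounds a disk missing~$a$.  The lifts of this disk
show that the $\alpha_j$ form an unlink and that the longitude of
$\alpha$ lifts to the longitudes of the~$\alpha_j$.  In $B(L)$, every
curve in $E(K)$ has linking number zero with~$a$.  Thus the cover
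branched along the component $a$ of $B(L)$ is obtained from the chain
above by infecting along each $\alpha_j$ by a copy of~$L$.  For
$i\ge2$, let $L_i^j$ be the lift of $L_i$ belonging to the copy
inserted along~$\alpha_j$.

Let $P(K)$ denote the link formed by two zero-framed, coherently
oriented parallel copies of~$K$.  Part~(1) of the next lemma, for
knots, is contained in~\cite{CLR}.  Part~(4) was observed in
\cite[Section~4]{RS}.

\begin{lemma}\label{lem:sublinks}
  In the branched cover just described, the following hold.
  \begin{enumerate}
  \item $b_0\cup L_2^0\cup\dots\cup L_m^0$ is the link $L\cs K^r$.
  \item $b_0^r\cup L_2^{-1}\cup\dots\cup L_m^{-1}$ is also the link
    $L\cs K^r$.
  \item For $t\ne0,-1$, the curves $L_2^t,\dots,L_m^t$ lie in a ball
    which misses $b_0$ and all $L_i^j$ with $j\ne t$.
  \item $b_0\cup b_1^r$ is the link $P(K)\cs(K^r,K^r)$.
  \end{enumerate}
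\end{lemma}

\begin{proof}
  Before infecting, delete every $b_j$ except~$b_0$.  Then $\alpha_0$
  and $\alpha_{-1}$ are a positive and a negative meridian of the
  unknot $b_0$, and every other $\alpha_t$ is a split unknot.  The
  splitting spheres survive the infections, which proves~(3).
  Infecting along $\alpha_0$ by $L$, and along the other curves by $K$
  alone, gives~(1).  Reversing $b_0$ exchanges the roles of $\alpha_0$
  and $\alpha_{-1}$, which gives~(2).

  If both $b_0$ and $b_1$ are kept, we are left with split unknots and
  the open chain $\alpha_{-1},b_0,\alpha_0,b_1,\alpha_1$.  Its five
  members are distinct because $q\ge3$.  The curves $b_0$ and $b_1^r$
  are parallel positive meridians of $\alpha_0$, so infection along
  $\alpha_0$ turns them into~$P(K)$.  The curves $\alpha_{-1}$ and
  $\alpha_1$ are negative meridians of $b_0$ and $b_1^r$,
  respectively.  This proves~(4).
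\end{proof}

We can now undo a single Bing doubling up to local knotting.

\begin{proposition}\label{prop:undo}
  Let $R=\zp$ for any prime~$p$.  Let $L$ and $L'$ be links with first
  components $K$ and $J$, and put $D=K\cs -J$.  If $B(L)\sim_R B(L')$,
  then
  \begin{enumerate}
  \item $D\cs D^r$ is $R$--slice;
  \item $L\sim_R L'\cs D$;
  \item $P(K)\sim_R P(J)\cs(D,D)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:cover} with $q=p^2$, and use primes for the
  lifts associated with~$L'$.  After a cyclic renumbering at that end,
  the lifted annuli join $b_j$ to $b'_j$ for every~$j$.  By
  equivariance, for each $i\ge2$ there is a shift $s_i\in\Z_q$ such
  that $L_i^j$ is joined to $(L'_i)^{j+s_i}$ for every~$j$.  Put
  \[
    I_s=\{i\ge2\mid s_i=s\}\quad (s\ne0),\qquad
    I_0=\{1\}\cup\{i\ge2\mid s_i=0\}.
  \]

  We claim that $I_s$ splits off from $L$ whenever $s\ne0$.  Choose
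  $t\in\{0,-1\}$ with $t+s\notin\{0,-1\}$.  One may take $t=0$ if
  $s\ne-1$, and $t=-1$ if $s=-1$, since $q\ge3$.  Keep only the annuli
  starting at $b_0,L_2^t,\dots,L_m^t$, and reverse the first of them
  if $t=-1$.  By parts (1) and (2) of Lemma~\ref{lem:sublinks}, one
  end of this concordance is $L\cs K^r$.  At the other end, the
  components with superscript $t+s$ are exactly those indexed
  by~$I_s$.  By part~(3) of that lemma, they lie in a ball missing the
  rest.  Tying $-K^r$ in the first component at both ends proves the
  claim.

  Exchanging the two ends replaces each $s_i$ by $-s_i$, so the same
  sets split off from~$L'$.  Lemma~\ref{lem:split} now gives
  \begin{equation}\label{eq:split}
    L\sim_R\bigsqcup_{s\in\Z_q}L_{I_s},\qquad
    L'\sim_R\bigsqcup_{s\in\Z_q}L'_{I_s}.
  \end{equation}
  For $s\ne0$ we have $L_{I_s}\sim_R L'_{I_s}$, because these are
  corresponding sublinks of $B(L)$ and~$B(L')$.  For $s=0$, keep the
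  lifted annuli starting at $b_0$ and at the $L_i^0$ with $s_i=0$.  By
  Lemma~\ref{lem:sublinks}(1), they give
  $L_{I_0}\cs K^r\sim_R L'_{I_0}\cs J^r$.  Together with
  \eqref{eq:split}, this shows that
  \[
    L\cs K^r\sim_R L'\cs J^r.
  \]
  Restricting to the first components gives
  $K\cs K^r\sim_R J\cs J^r$, which is~(1).  Equivalently,
  $J^r\cs -K^r\sim_R D$.  Tying $-K^r$ in both sides of the displayed
  concordance therefore gives~(2).

  Finally, keep the annuli starting at $b_0$ and~$b_1$.  By
  Lemma~\ref{lem:sublinks}(4),
  \[
    P(K)\cs(K^r,K^r)\sim_R P(J)\cs(J^r,J^r).
  \]
  Tying $-K^r$ in both components gives~(3).
\end{proof}

\section{Parallel links and homology cobordism}\label{sec:cobordism}

This section extracts a statement about knots from the concordance in
Proposition~\ref{prop:undo}(3).  No covering spaces are involved.

\begin{theorem}\label{thm:cobordism}
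  Suppose that $\frac12\in R$, and let $K$, $J$, $A_1$, $A_2$ be knots
  such that
  \[
    P(K)\sim_R P(J)\cs(A_1,A_2).
  \]
  Then there is an $R$--homology cobordism between $M(K\cs -J)$ and
  $M(A_1\cs A_2)$ in which the meridian of $K\cs -J$ is homologous to
  twice the meridian of $A_1\cs A_2$.
\end{theorem}

We first describe the piece which will be attached to the concordance
exterior.  Let $F$ be a disk with two holes, so that
\[
  E(P(K))=E(K)\cup(F\times S^1).
\]
The boundary circles of $F\times\{1\}$ are meridians of $K$ and of the
two components of $P(K)$.  On each of the three boundary tori of
$F\times S^1$, the $S^1$ factor is the corresponding longitude.

Let $\Sigma=\partial(F\times[0,1])$, a closed surface of genus two.
Let $N\subset\Sigma$ be the product of the outer boundary circle of
$F$ with $[0,1]$, let $c$ be the core of this annulus, and put
$G=\Sigma\setminus\operatorname{int}N$.  Choose disjoint circles $x_1$
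and $x_2$ in the interior of $F\times\{0\}$, parallel to the two inner
boundary circles.  Orient $x_1$, $x_2$ and $c$ counterclockwise, so
that
\[
  [c]=[x_1]+[x_2]\in H_1(\Sigma).
\]
Both $G$ and $\Sigma\setminus(x_1\cup x_2)$ are connected.

\begin{lemma}\label{lem:handlebody}
  The surface $\Sigma$ bounds a handlebody $H$ with the following
  properties.
  \begin{enumerate}
  \item There is a properly embedded annulus $\Gamma\subset H$ with
    oriented boundary $x_1-x_2$.
  \item $H_1(H,G)\cong\Z_2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take a solid torus with two parallel, coherently oriented
  longitudes.  They cut the boundary into two annuli.  Attach a
  1--handle with one foot in each annulus, and call the resulting
  orientable handlebody~$H$.  The two longitudes have connected
  complement in $\partial H$.  Cutting $\partial H$ along them gives a
  sphere with four holes, and so does cutting $\Sigma$ along
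  $x_1\cup x_2$.  Hence there is a homeomorphism
  $\partial H\cong\Sigma$ taking the oriented longitudes to $x_1$
  and~$x_2$.  Pushing one of the two annuli into the solid torus
  gives~$\Gamma$.

  The map $H_1(\Sigma)\to H_1(H)$ is onto.  Its kernel is generated by
  the belt circle $d_1$ of the 1--handle and a meridian $d_2$ of the
  solid torus which misses the feet.  Since $G$ is connected,
  intersection with $c$ identifies the cokernel of
  $H_1(G)\to H_1(\Sigma)$ with~$\Z$.  From $[c]=[x_1]+[x_2]$ we get
  $d_1\cdot c=0$ and $d_2\cdot c=\pm2$.  This proves~(2).
\end{proof}

We will use a familiar description of the zero surgery on a connected
sum.  If $E(A)$ and $E(A')$ are glued by an orientation-reversing
homeomorphism of their boundaries which matches the oriented meridians
and the unoriented longitudes, the result is $M(A\cs A')$.  The use of
an annulus joining two infection curves in the proof below is in the
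spirit of Cochran and Davis~\cite{CD}.

\begin{proof}[Proof of Theorem~\ref{thm:cobordism}]
  Let $C$ be the exterior of the given concordance.  The link
  $P(J)\cs(A_1,A_2)$ is obtained from $P(J)$ by infection along
  positive meridians of its two components.  Regard $F\times\{1\}$ as
  belonging to the end containing $P(K)$, and $F\times\{0\}$ as
  belonging to the other end.  The infection curves are then $x_1$ and
  $x_2$, placed in $G\times\{1\}\subset G\times S^1$.  Let $Y$ be
  their exterior in $G\times S^1$.  By \eqref{eq:boundary},
  \[
    \partial C=Y\cup E(K)\cup -E(J)\cup -E(A_1)\cup -E(A_2).
  \]
  Here $E(K)$ and $-E(J)$ are attached along $\partial G\times S^1$.
  Their meridians are parallel to $c$, and their longitudes are the
  $S^1$ factor.  The meridian of $A_i$ is attached to a push-off of
  $x_i$ in $G\times\{1\}$, since this push-off is the zero framing of
  the infection curve.  The longitude of $A_i$ is attached to a small
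  circle linking~$x_i$.

  Take $H$ and $\Gamma$ from Lemma~\ref{lem:handlebody}.  The annulus
  $\Gamma\times\{1\}\subset H\times S^1$ has a tubular neighborhood
  $\Gamma\times D^2$, the product of a bicollar of $\Gamma$ in $H$
  with an arc in~$S^1$.  Let $V$ be its exterior.  Then
  \[
    \partial V=Y\cup(N\times S^1)\cup(\Gamma\times\partial D^2).
  \]
  Since $Y$ is connected, we can orient $V$ so that
  \[
    X=C\cup_Y V
  \]
  is an oriented 4--manifold.  We show that $X$ is the required
  cobordism.

  \emph{The boundary.}  There are two boundary components.  The first
  is
  \[
    \partial_+X=E(K)\cup(N\times S^1)\cup -E(J).
  \]
  Across $N\times S^1$, meridians are matched with meridians and
  longitudes with longitudes.  Since $-E(J)=E(-J)$ with the same
  oriented meridian, $\partial_+X=M(K\cs -J)$.  The second component
  is
  \[
    \partial_-X=-E(A_1)\cup(\Gamma\times\partial D^2)\cup -E(A_2).
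  \]
  Both longitudes are circles $\{\mathrm{pt}\}\times\partial D^2$.  A
  parallel copy of $\Gamma$ in $H\times\{1\}$ joins the two meridians,
  and it matches their orientations because $\partial\Gamma=x_1-x_2$.
  Thus $\partial_-X=-M(A_1\cs A_2)$.

  \emph{First homology.}  As $\frac12\in R$,
  Lemma~\ref{lem:handlebody}(2) shows that
  $H_1(G\times S^1;R)\to H_1(H\times S^1;R)$ is onto.  Loops in
  $G\times S^1$ can be moved into~$Y$.  The kernel of
  $H_1(V;R)\to H_1(H\times S^1;R)$ is generated by a circle linking
  $\Gamma$, and this circle can also be taken in~$Y$.  Hence
  $H_1(Y;R)\to H_1(V;R)$ is onto.  By Mayer--Vietoris,
  $H_1(C;R)\to H_1(X;R)$ is onto as well.

  The module $H_1(C;R)$ is generated by the meridians of the two link
  components, which are represented by the push-offs of $x_1$
  and~$x_2$.  The parallel copy of $\Gamma$ shows that these have the
  same class $x\in H_1(X)$.  So $x$ generates $H_1(X;R)$.  The
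  meridian of $A_1\cs A_2$ represents~$x$.  The meridian of $K$ is the
  sum of the two meridians of $P(K)$, so it represents~$2x$.  Since
  $2$ is a unit in $R$, we conclude that
  \[
    H_1(X,\partial_+X;R)=0=H_1(X,\partial_-X;R).
  \]

  \emph{Higher homology.}  The groups $H_0(X,\partial_\pm X;R)$ vanish
  because $X$ is connected.  By the duality
  $H_k(X,\partial_\pm X;R)\cong H^{4-k}(X,\partial_\mp X;R)$ and the
  universal coefficient theorem, $H_k(X,\partial_\pm X;R)$ vanishes
  for $k=3,4$ and is free for $k=2$.  Its rank for $k=2$ is therefore
  $\chi(X)$.  Now $\chi(C)=\chi(E(P(K)))=0$.  The manifolds $V$ and
  $Y$ are obtained from products with $S^1$ by removing neighborhoods
  of an annulus and of two circles, so $\chi(V)=\chi(Y)=0$.  Hence
  $\chi(X)=0$, and $H_*(X,\partial_\pm X;R)=0$.
\end{proof}

\section{Rational concordance of iterated Bing doubles}
\label{sec:proofs}

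\begin{proof}[Proof of Theorem~\ref{thm:structure}]
  Put $R=\zp$.  The link $BD_n(L)$ is obtained from $BD(L)$ by a
  sequence of steps, each of which Bing doubles a single unknotted
  component.  The same sequence of steps produces $BD_n(L')$
  from~$BD(L')$.  After reordering, Proposition~\ref{prop:undo}
  applies to any component, and the knot $D$ in it is trivial when the
  doubled components are unknots.  Undoing the steps in reverse order
  with Proposition~\ref{prop:undo}(2), we obtain
  \begin{equation}\label{eq:first}
    BD(L)\sim_R BD(L').
  \end{equation}

  For $0\le k\le m$, let $T_k$ be obtained from $L$ by Bing doubling
  the components $L_i$ with $i>k$.  Let $T'_k$ be obtained from $L'$
  by Bing doubling the $L'_i$ with $i>k$ and tying $D_i$ in $L'_i$ for
  $i\le k$.  Then \eqref{eq:first} says that $T_0\sim_R T'_0$.
  Applying Proposition~\ref{prop:undo}(2) to the components $L_k$ and
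  $L'_k$ shows that $T_{k-1}\sim_R T'_{k-1}$ implies $T_k\sim_R T'_k$.
  Thus $T_m\sim_R T'_m$, which is conclusion~(1).

  Passing to sublinks in \eqref{eq:first} gives
  $BD(L_i)\sim_R BD(L'_i)$ for each~$i$.  Conclusion~(2) follows from
  Proposition~\ref{prop:undo}(1).  By Proposition~\ref{prop:undo}(3)
  we also have $P(L_i)\sim_R P(L'_i)\cs(D_i,D_i)$.  When $p$ is odd,
  $\frac12\in R$, and Theorem~\ref{thm:cobordism} gives
  conclusion~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The two conditions are necessary by Lemma~\ref{lem:basic}.
  Conversely, suppose that they hold.  If $R=\Q$, choose an odd prime
  $p$ for which the finitely many given rational concordances are
  $\zp$--concordances.  It thus suffices to treat $R=\zp$ with $p$
  odd.

  Condition (2) says that $D_i\sim_R D_i^r$, where
  $D_i=L_i\cs -L'_i$.  By Theorem~\ref{thm:structure}(2), the knot
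  $D_i\cs D_i$ is then $R$--slice.  By Theorem~\ref{thm:structure}(3)
  and Lemma~\ref{lem:basic}(3), $D_i$ itself is $R$--slice.
  Theorem~\ref{thm:structure}(1) and Lemma~\ref{lem:basic}(2) now give
  \[
    L\sim_R L'\cs(D_1,\dots,D_m)\sim_R L'.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:injective},
  \ref{cor:levels} and~\ref{cor:filtration}]
  If a knot $K$ is reversible, then $K\cs -K^r$ is slice.  So
  Corollary~\ref{cor:injective} is a special case of
  Theorem~\ref{thm:main}.

  For $n\ge1$, the links $BD_n(L)$ and $BD_n(L')$ have unknotted
  components.  If their Bing doubles are $\zp$--concordant, then so
  are they, by Theorem~\ref{thm:structure}(1).  The converse is part
  of Lemma~\ref{lem:basic}(1).  This proves
  Corollary~\ref{cor:levels}.

  Otto \cite[Propositions~4.3 and~4.7]{Ot} proved that the Bing double
  of any link is $(0)$--solvable, and that the Bing double of a
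  $(k)$--solvable link is $(k+1)$--solvable.  Hence $BD_{h+1}(L)$ is
  $(h)$--solvable for every~$L$, and its components are unknotted.
  Corollary~\ref{cor:filtration} now follows from
  Corollary~\ref{cor:injective}.
\end{proof}

\end{document}
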